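\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definitiontemp}[thm]{Definition}
\newenvironment{defn}{\begin{definitiontemp}\normalfont}{\end{definitiontemp}}
\newenvironment{pf}{\begin{trivlist}\item[\hskip\labelsep{\it Proof.}]}{\hfill$\Box$\end{trivlist}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Computable Categoricity of Mixed Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Computable categoricity is understood for torsion-free abelian groups and for torsion abelian groups, and in both classes the computable dimension is always $1$ or $\omega$. We take up the remaining case, that of mixed groups of finite rank. First we classify, by algebraic invariants, all countable abelian groups which are computably categorical on a cone. This solves the relativized form of a problem of Mal'cev, and it reveals computably categorical groups whose torsion subgroups are not computably categorical. Then we prove Goncharov's conjecture, that a computable abelian group has computable dimension $1$ or $\omega$, for all split groups, all residually finite groups, and all groups with computable heights on the span of a maximal independent set. The conjecture remains open for one explicitly described class.
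\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{computable dimension} of a countable structure is the number of its computable copies, counted up to computable isomorphism. A structure of dimension $1$ is \emph{computably categorical}: its algorithmic properties do not depend on the presentation chosen. Goncharov showed in \cite{G80b} that every finite dimension occurs, and examples exist among rings and nilpotent groups \cite{HKSS02}. In many familiar classes, though, the only possibilities are $1$ and $\omega$.

Abelian groups supplied some of the first examples in this subject, and two old questions about them remain. The first, going back to Mal'cev \cite{M62}, asks which abelian groups are computably categorical. The second is Goncharov's conjecture that every computable abelian group has dimension $1$ or $\omega$. Their history is recounted in \cite{Me14} and \cite{MN18}. A computable torsion-free group is computably categorical exactly when its rank is finite \cite{N74}, and every computable abelian group of infinite rank has dimension $\omega$ \cite{G80a}. Goncharov \cite{G80a} and Smith \cite{S81} classified the computably categorical $p$-groups. Much later, Melnikov and Ng \cite{MN18} proved the conjecture for torsion groups, and showed that computable categoricity of such groups is a $\Pi^0_4$-complete property.

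This leaves the mixed groups of finite rank, for which, as far as we know, neither question has been answered. Already for torsion groups, categoricity depends on how information is distributed algorithmically among the primes, so an algebraic answer to Mal'cev's question requires us to factor out such effects. The standard way to do so is to relativize (see \cite{Mo15}). A structure is \emph{computably categorical on a cone} if there is a set $Z$ such that, for every $Y\geq_T Z$, any two $Y$-computable copies of it are $Y$-computably isomorphic. We answer Mal'cev's question completely in this form. We also prove Goncharov's conjecture outside one narrow class of groups, but we do not settle it in full.

Our method resembles an idea used by Miller and Ocasio Gonz\'alez for real closed fields. In the proof of \cite[Theorem 4.1]{MO19}, each Dedekind cut under construction is \emph{guided} by an element of a given field. At any stage the guide may be exchanged for another, because a translation by a rational number reconciles the new guide with the finite information already enumerated. Here torsion elements of large height play the part of the rationals. In our final construction, the objects being guided are the primary components of a group, and the guides are its various computable copies. Related devices appear in the work of Dobritsa \cite{D83}, Goncharov and Dzgoev \cite{GD80}, and Harrison-Trainor, Melnikov and Montalb\'an \cite{HMM15}.

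Section \ref{sec:shifts} defines an invariant, the \emph{defect}, and describes the translations we will use. Section \ref{sec:known} collects the known tools. In Section \ref{sec:cone} we prove Theorem \ref{thm:cone}: a countable abelian group is computably categorical on a cone if and only if its rank and its defect are both finite. Section \ref{sec:infinite} returns to the unrelativized setting and gives three ways in which a single prime can force infinite dimension. Section \ref{sec:conjecture} combines the primes. Its main result, Theorem \ref{thm:main}, lists four conditions which any counterexample to Goncharov's conjecture must satisfy simultaneously at some prime.

\section{Heights and Shifts}
\label{sec:shifts}

All groups are countable and abelian, and \emph{rank} means torsion-free rank. Our reference for the algebra is \cite{F15}. We write $p^kG[p]$ for $\{x\in p^kG: px=0\}$, and $p^\omega G[p]$ for $\bigcap_k p^kG[p]$. The prime $p$ is \emph{bounded} for $G$ if the chain
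$$G[p]\supseteq pG[p]\supseteq p^2G[p]\supseteq\cdots$$
is eventually constant, and \emph{unbounded} otherwise. Let $T_p$ be the $p$-torsion subgroup of $G$. If the chain is constant from $p^nG[p]$ on, then $p^nT_p$ is divisible, since all of its elements of order $p$ have infinite height in it. If $p$ is unbounded, then every $p^kG[p]/p^\omega G[p]$ is infinite.

\begin{defn}
\label{defn:defect}
Let $G$ have finite rank. A \emph{base} of $G$ is a finitely generated subgroup $S$ such that $G/S$ is torsion. For a base $S$, set
\begin{align*}
G_p(S)&=\{x\in G: p^jx\in S\text{ for some }j\},\\
\cl_p(S)&=\{x\in G_p(S): x\in S+p^kG\text{ for all }k\},\\
u_{p,k}(S)&=\dim_{\Z/p}\ p^kG[p]\big/\big(p^kG[p]\cap(S+p^{k+1}G)\big).
\end{align*}
Let $\nu_p(S)$ be the sum of the $u_{p,k}(S)$ over those $k$ for which $p^{k+1}G[p]$ is infinite. Let $\kappa_p(S)=\log_p|\cl_p(S)/S|$ if $p$ is unbounded, and $\kappa_p(S)=0$ if $p$ is bounded. The \emph{defect} of $G$ over $S$ is
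$$\delta(S)=\sum_p\big(\nu_p(S)+\kappa_p(S)\big)\in\omega\cup\{\infty\}.$$
\end{defn}

The numbers $u_{p,k}(S)$ are the classical relative Ulm invariants, and $\cl_p(S)/S$ is the group of elements of infinite height in the $p$-component of $G/S$.

\begin{lemma}
\label{lemma:base}
If $S\subseteq S'$ are bases, then $\cl_p(S')=\cl_p(S)+S'$. The finiteness of each of $\nu_p$, $\kappa_p$ and $\delta$ is independent of the base. When one of them is finite, it vanishes on all sufficiently large bases.
\end{lemma}
\begin{pf}
Any two bases have finite index in their sum, so consider $S'=S+\la x\ra$ with $qx\in S$ and $q$ prime.

Suppose $p\neq q$. Then $S'+p^kG=S+p^kG$ for all $k$, so no $u_{p,k}$ changes. If $y\in\cl_p(S')$, then $qy\in\cl_p(S)$ and $y\in\la qy\ra+S'$. Thus $\cl_p(S')=\cl_p(S)+S'$. Since $\cl_p(S)\cap S'=S$, the value of $\kappa_p$ does not change either.

Suppose $p=q$. If $y\in\cl_p(S')$, then some $j<p$ has $y-jx\in S+p^kG$ for infinitely many $k$, hence for all $k$. So again $\cl_p(S')=\cl_p(S)+S'$, and $\kappa_p$ drops by at most $1$. If $u_{p,k}$ drops, then $x$ lies in $S+p^kG$ but not in $S+p^{k+1}G$. This happens for at most one $k$, and the drop is at most $1$.

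This proves the first two claims. For the third, adjoin to $S$ representatives of the finitely many cosets being counted.
\end{pf}

We may therefore say that $G$ has \emph{finite defect}, or that $\nu_p$ or $\kappa_p$ is finite, without naming a base.

\begin{lemma}
\label{lemma:socle}
For every base $E$, the group $p^\omega G[p]$ has finite index in $G[p]\cap\cl_p(E)$.
\end{lemma}
\begin{pf}
Let $V=G[p]\cap\cl_p(E)$, and let $E$ have $m$ generators. The group $V/(V\cap p^kG)$ embeds in $(E+p^kG)/p^kG$, so it has order at most $p^m$. Hence the decreasing sequence $V\cap p^kG$ stabilizes at a subgroup of finite index, which must be $p^\omega G[p]$.
\end{pf}

Let $D\subseteq G$ be a finite set containing a tuple $\vec c$. A \emph{shift of $D$ over $\vec c$} is an injection $\theta:D\to G$ which fixes $\vec c$ and satisfies
$$x+y=z\iff\theta x+\theta y=\theta z\qquad(x,y,z\in D).$$
An embedding of a subgroup which fixes $\vec c$ restricts to a shift on each of its finite subsets containing $\vec c$. We need three kinds of shifts. The first is classical; the second raises heights, and the third lowers them.

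\begin{lemma}
\label{lemma:rank}
Let $x,y\in D$ be linearly independent over $\la\vec c\,\ra$. Then there is a shift $\theta$ of $D$ over $\vec c$ with $\theta x,\theta y$ dependent over $\la\vec c\,\ra$.
\end{lemma}
\begin{pf}
Let $E=\la D\ra$, and let $E_0$ consist of those elements of $E$ with a nonzero integer multiple in $\la\vec c,x\ra$. Then $E=E_0\oplus\la b_1\ra\oplus\cdots\oplus\la b_m\ra$, with each $b_i$ of infinite order. Let $\theta$ be the homomorphism fixing $E_0$ and sending $b_i$ to $N^ix$. Each nonzero element of $E$ has nonzero image for all large $N$. So for large $N$, $\theta$ is a shift of $D$, and $\theta y\in E_0$.
\end{pf}

\begin{lemma}
\label{lemma:raise}
Let $R\subseteq E$ be finitely generated subgroups of $G$, and suppose that $p^{k+1}G[p]$ is infinite. Let $b\in E$ have order $p^{k+1}$, with $p^kb\notin R+p^{k+1}G$. Then some embedding $\theta:E\to G$ fixes $R$ and has $\theta(p^kb)\in p^{k+1}G$.
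\end{lemma}
\begin{pf}
The image of $b$ in the $\Z/p^{k+1}$-module $G/(R+p^{k+1}G)$ has order $p^{k+1}$, so it generates a direct summand. Hence there is a homomorphism $\lambda:G\to\Z/p^{k+1}$ with $\lambda(R)=0$ and $\lambda(b)=1$. Since $E[p]$ is finite, we may choose $b'$ with $p^kb'\in p^{k+1}G[p]\setminus E$. Then $b'$ has order $p^{k+1}$ and $\la b'\ra\cap E=0$. Set
$$\theta x=x+\lambda(x)(b'-b).$$
This map fixes $R$ and sends $b$ to $b'$. If $x\in E$ and $\theta x=0$, then $\lambda(x)b'\in E$, so $\lambda(x)=0$ and $x=0$.
\end{pf}

Now let $R\subseteq E$ be bases, and let $Z$ be a finite $p$-subgroup of $G$ with $Z\cap E=0$. Suppose $\tau:E\to Z$ is a homomorphism which vanishes on $R$ and induces an injection on the $p$-component of $E/R$. Then $\theta x=x+\tau x$ is an embedding of $E$ which fixes $R$. We call it a \emph{translation of $E$ over $R$ by $Z$}.

\begin{lemma}
\label{lemma:lower}
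Let $R\subseteq E\subseteq M$ be bases.
\begin{enumerate}
\item If $\theta$ is a translation of $E$ over $R$ by $Z$, and $Z\cap\cl_p(M)=0$, then $\theta(E)\cap\cl_p(R)=R$.
\item If $p$ is unbounded, then there is such a translation with $Z\cap\cl_p(M)=0$.
\end{enumerate}
\end{lemma}
\begin{pf}
For (1), suppose $\theta x\in\cl_p(R)$. Then $\tau x=\theta x-x$ lies in $\cl_p(M)$, so $\tau x=0$. Thus $x=\theta x$ has $p$-power order modulo $R$ and is killed by $\tau$, which forces $x\in R$.

For (2), embed the $p$-component of $E/R$ in some $(\Z/p^{k+1})^m$. By Lemma \ref{lemma:socle}, there are elements $p^kb_1,\ldots,p^kb_m$ of $p^kG[p]$ which are linearly independent modulo $G[p]\cap\cl_p(M)$. The group $Z=\la b_1,\ldots,b_m\ra$ is isomorphic to $(\Z/p^{k+1})^m$. Its socle meets $\cl_p(M)$ trivially, and hence so does $Z$.
\end{pf}

Two routine facts about a copy $A$ of a group of finite rank will be used without comment. First, relative to $A$, we can decide membership in finitely generated subgroups and compute finite presentations of them. To see this, fix a free base $F$. Given $x$, find $m\geq1$ with $mx\in F$; then at most one element of $F$ can equal $x$, and we can check it. So for each finitely generated $E$ we can list the finite group $(E+F)/F$ and present $E+F$. The rest is linear algebra over $\Z$.

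Second, $A/S$ is the direct sum of the groups $A_p(S)/S$. Consequently, isomorphisms $A_p(S)\to B_p(S')$, all extending one isomorphism $S\to S'$ of bases, combine to form an isomorphism $A\to B$. It is computable from $A$, $B$ and any oracle which computes the family uniformly.

\section{Known Results on Categoricity}
\label{sec:known}

We rely on two general theorems.

\begin{thm}[Goncharov \cite{G82}]
\label{thm:goncharov}
If two computable copies of a structure are $\Delta^0_2$-isomorphic but not computably isomorphic, then the structure has computable dimension $\omega$.
\end{thm}

\begin{thm}[\cite{AKMS89}, \cite{C90}; see \cite{Mo15}]
\label{thm:scott}
A countable structure is computably categorical on a cone if and only if, for some finite tuple $\vec c$, the orbit of each finite tuple under the automorphisms fixing $\vec c$ is definable by an existential formula with parameters $\vec c$.
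\end{thm}

To apply Theorem \ref{thm:goncharov} to an infinite computable group $A$, we build a group $C$ with domain $\omega$. At each stage we have an injection $g$ from a finite initial segment of $\omega$ into $A$, and we declare $x+y=z$ in $C$, for $x,y,z$ in this segment, exactly if $gx+gy=gz$. We may extend $g$ at will, and we may replace $g$ by $\theta\circ g$ for any shift $\theta$ of its range. If $g$ converges pointwise to a bijection, then $C$ is a computable group and the limit is a $\Delta^0_2$ isomorphism onto $A$.

The next lemma is a version of the branching method of \cite{GD80}; compare also \cite{HMM15}. We include a proof in the form we need.

\begin{lemma}
\label{lemma:branch}
Let $A$ be an infinite computable group, and $\vec a$ a tuple from $A$. Let $\Phi(\vec c,\vec u)$ be an automorphism-invariant $\Pi^0_1$ relation on finite tuples. Suppose that:
\begin{itemize}
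\item for every $\vec c$, some $\vec u$ satisfies $\Phi(\vec c,\vec u)$; and
\item given $\vec c$ extending $\vec a$, any $\vec u$, and a finite set $D$ containing both, we can compute a shift $\theta$ of $D$ over $\vec c$ such that $\Phi(\vec c,\theta\vec u)$ fails.
\end{itemize}
Then $A$ has computable dimension $\omega$.
\end{lemma}
\begin{pf}
We build $C$ and $g$ as above, so that no $\varphi_e$ is an isomorphism from $A$ onto $C$. Strategy $e$ receives a tuple $\vec c_e$ from $C$ on which it may not change $g$, with $g(\vec c_0)=\vec a$. It waits for a tuple $\vec c$ with $\varphi_e(\vec c\,)=\vec c_e$, and keeps the first one found. It then takes the least $\vec u$ for which $\Phi(\vec c,\vec u)$ has not yet been refuted, and waits for $\vec y=\varphi_e(\vec u)$ to converge. When it does, the strategy extends $g$ to $\vec y$ and shifts over $g(\vec c_e)$ so that $\Phi(g\vec c_e,g\vec y)$ fails. If $\Phi(\vec c,\vec u)$ is later refuted, it repeats this with the next $\vec u$.

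The tuple $\vec c_{e+1}$ consists of $\vec c_e$, the current $\vec y$ (if any), and the elements $e$ and $g^{-1}(e)$, with $g$ extended as necessary. Whenever strategy $e$ acts, all later strategies start over. By induction each strategy acts finitely often, since it eventually holds a true $\vec u$ if it finds $\vec c$ at all. So $g$ converges to a bijection.

If $\varphi_e$ were an isomorphism, then the automorphism $g\circ\varphi_e$ would carry the final pair $(\vec c,\vec u)$, which satisfies $\Phi$, to a pair which does not. Now apply Theorem \ref{thm:goncharov}.
\end{pf}

For example, let $A$ have infinite rank, and let $\Phi(\vec c,\vec u)$ say that $\vec u$ is a pair independent over $\la\vec c\,\ra$. By Lemma \ref{lemma:rank}, a search for a shift together with a dependence relation will succeed. This recovers the result of \cite{G80a} that such a group has dimension $\omega$.

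\section{Computably Categorical Abelian Groups}
\label{sec:cone}

For a copy $A$ of $G$, the \emph{$p$-height relation} of $A$ is $\{(x,k):x\in p^kA\}$. We first show that this relation often suffices to build isomorphisms. The extension step in the proof is that of Kaplansky and Mackey \cite{KM51}.

\begin{prop}
\label{prop:ulm}
Let $S$ be a base of $G$ with $\kappa_p(S)=0$. Let $A$ and $B$ be copies of $G$, and identify $S$ with its images under fixed isomorphisms from $G$ onto $A$ and $B$. Then there is an isomorphism $A_p(S)\to B_p(S)$ over $S$ which is computable from $A$, $B$ and their $p$-height relations. The procedure is uniform in $p$, provided we are told whether $p$ is bounded and, if so, where the chain $p^kG[p]$ stabilizes.
\end{prop}
\begin{pf}
We go back and forth. Suppose $f:R\to R'$ is an isomorphism over $S$ between finitely generated subgroups of $A_p(S)$ and $B_p(S)$ which \emph{preserves heights}: for all $r$ and $k$, $r\in p^kA$ if and only if $fr\in p^kB$. The identity on $S$ is such a map. By symmetry, it suffices to extend $f$ to a given $x\notin R$ with $px\in R$.

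If $p$ is bounded, let the chain be constant from $p^nG[p]$ on. If $p$ is unbounded, set $n=\infty$; in this case $\cl_p(R)=R$ by Lemma \ref{lemma:base}. Either way, one of the two cases below applies. We can find out which, since deciding whether $x\in R+p^kA$ requires only checking representatives of the finite group $R/p^kR$.

\emph{Case 1: for some $k<n$, $x\in R+p^kA$ but $x\notin R+p^{k+1}A$.} Changing $x$ within its coset, assume $x\in p^kA$. We search for
$$y\in p^kB\quad\text{with}\quad py=f(px)\quad\text{and}\quad y\notin R'+p^{k+1}B.$$
Sending $x$ to any such $y$ extends $f$ to an isomorphism. It preserves heights, because for $0<j<p$ and $r\in R$, both $jx+r$ and $jy+fr$ have height equal to the minimum of $k$ and the height of $r$.

To see that $y$ exists, choose $y_0\in p^kB$ with $py_0=f(px)$. We are done unless $y_0=fr+w'$ with $r\in R$ and $w'\in p^{k+1}B$. In that event $r\in p^kA$ and $f(p(x-r))\in p^{k+2}B$, so $p(x-r)=pw$ for some $w\in p^{k+1}A$. Then $x-r-w$ lies in $p^kA[p]$ but not in $R+p^{k+1}A$.

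Thus the image of $p^kA[p]\cap(R+p^{k+1}A)$ in $p^kA[p]/p^{k+1}A[p]$ is a proper subspace. Viewed inside $p^kA/p^{k+1}A$, this image coincides with
$$\{r\in R\cap p^kA: pr\in p^{k+2}A\}\big/(R\cap p^{k+1}A).$$
This group is finite, and $f$ carries it onto the corresponding group for $R'$. As $A\cong B$, the corresponding subspace for $B$ is also proper. So there is $z\in p^kB[p]$ outside $R'+p^{k+1}B$, and $y=y_0+z$ works.

\emph{Case 2: $n$ is finite and $x\in R+p^nA$.} Assume $x\in p^nA$, and search for $y\in p^nB\setminus R'$ with $py=f(px)$. To see that it exists, take $y_0\in p^nB$ with $py_0=f(px)$. If $y_0=fr$, then $x-r\in p^nA[p]\setminus R$. Since $f$ maps the finite group $R\cap p^nA[p]$ onto $R'\cap p^nB[p]$, there is $z\in p^nB[p]\setminus R'$, and $y=y_0+z$ works.

The extension sending $x$ to $y$ clearly preserves divisibility by $p^k$ for $k\leq n$. For $k>n$ and $p^jv\in S$, we claim that
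$$v\in p^kA\iff v\in p^nA\ \text{ and }\ p^jv\in p^{j+k}A.$$
Indeed, if $v\in p^nA$ and $p^jv=p^{j+k}w$, then $v-p^kw$ lies in the divisible group $p^nT_p$. The converse is trivial. The same equivalence holds in $B$, and the extension fixes $S$, so it preserves all heights.
\end{pf}

In general the height relation is only computably enumerable. The other half of the defect controls when it can be decided. By the \emph{$p$-heights on $S$} we mean the set $\{(s,k):s\in S\cap p^kG\}$, with elements of $S$ written in terms of fixed generators. This set does not depend on a copy of $G$.

\begin{lemma}
\label{lemma:heights}
Suppose $\nu_p(S)=0$. Then the $p$-height relation of each copy $A$ of $G$ is computable, uniformly in $p$, from $A$, the $p$-heights on $S$, and the function $k\mapsto|p^kG[p]|$.
\end{lemma}
\begin{pf}
Multiplication by an integer prime to $p$ does not affect divisibility by powers of $p$. So we may assume that the given $x$ has $p^jx\in S$, and proceed by recursion on $j$. For $j=0$, consult the oracle. For $j>0$ it suffices, knowing that $x\in p^kA$, to decide whether $x\in p^{k+1}A$.

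By recursion we can decide whether $px\in p^{k+2}A$. If not, the answer is no. If so, find $w\in p^{k+1}A$ with $pw=px$. Then $z=x-w$ lies in $p^kA[p]$, and we must decide whether $z\in p^{k+1}A$. If $p^{k+1}A[p]$ is finite, we know its size and can list it. Otherwise $u_{p,k}(S)=0$, so we can find $s\in S$ with $z-s\in p^{k+1}A$, and ask the oracle about $s$.
\end{pf}

We can now give the classification.

\begin{thm}
\label{thm:cone}
A countable abelian group is computably categorical on a cone if and only if it has finite rank and finite defect.
\end{thm}
\begin{pf}
Suppose $G$ has finite rank and finite defect. By Lemma \ref{lemma:base}, there is a base $S$ with $\delta(S)=0$. Let $Z$ record, for all $p$, the $p$-heights on $S$, the sizes of the groups $p^kG[p]$, and whether and where they stabilize. If $Y\geq_TZ$, and $A$ and $B$ are $Y$-computable copies of $G$, then Lemma \ref{lemma:heights} shows that $Y$ computes their height relations uniformly in $p$. Proposition \ref{prop:ulm} gives uniformly $Y$-computable isomorphisms $A_p(S)\to B_p(S)$ over $S$, and these combine to a $Y$-computable isomorphism $A\to B$.

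For the converse, fix any tuple $\vec c$. An existential formula true of a tuple remains true after any shift of a sufficiently large finite set. By Theorem \ref{thm:scott}, it is therefore enough to find a tuple which can be moved out of its orbit over $\vec c$ by shifts of arbitrarily large finite sets.

If the rank is infinite, Lemma \ref{lemma:rank} shows that any pair independent over $\la\vec c\,\ra$ will do. Suppose the rank is finite and the defect infinite. Extend $\vec c$ to a tuple $\vec s$ generating a base $S$. Some $\nu_p(S)$ or $\kappa_p(S)$ is nonzero. In the first case, Lemma \ref{lemma:raise} applies with $R=S$ to some element $b$, and its shifts change the height of $p^kb$. In the second case $p$ is unbounded, and there is some $x\in\cl_p(S)\setminus S$. Lemma \ref{lemma:lower} gives shifts which fix $\vec s$ and move $x$ out of $\cl_p(S)$, so the tuple $(\vec s,x)$ will do.
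\end{pf}

For a $p$-group, take $S=0$. Then finite defect means that $G$ is the direct sum of a finite group with either a divisible group or a group $\Z(p^\infty)^m\oplus(\Z/p^k)^{(\omega)}$, $m<\omega$. These are the groups of Goncharov and Smith. Mixed groups exhibit a new phenomenon: an element of infinite order can certify the heights of infinitely many torsion elements.

\begin{cor}
\label{cor:example}
There is a computably categorical abelian group of rank $1$ whose torsion subgroup is not computably categorical.
\end{cor}
\begin{pf}
Let $G$ be generated by $a,b_1,b_2,\ldots$, subject to $p^{2n}b_n=p^na$. This group is computable, $S=\la a\ra$ is infinite cyclic, and $G/S\cong\bigoplus_n\Z/p^{2n}$. In particular, $G=G_p(S)$ and $\cl_p(S)=S$.

The element $p^ma$ has height exactly $2m$. Indeed, it has nonzero image under the homomorphism $G\to\Z/p^{2m+1}$ which sends $a$ to $p^m$, sends $b_n$ to $p^{m-n}$ for $n\leq m$, and kills the other $b_n$. So the $p$-heights on $S$ are computable.

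The elements $z_n=p^{2n+1}b_{n+1}-p^na$, for $n\geq0$, form a basis of $G[p]$, since $G[p]$ embeds in $(G/S)[p]$. A linear combination whose first nonzero term involves $z_m$ has height exactly $2m$, and lies in $S+p^{2m+1}G$. Hence every $u_{p,k}(S)$ is $0$ and every $p^kG[p]$ is infinite. By Lemma \ref{lemma:heights} and Proposition \ref{prop:ulm}, $G$ is computably categorical. Its torsion subgroup is a $p$-group for which $p$ is unbounded, so it is not on the list of Goncharov and Smith.
\end{pf}

\section{New Groups of Infinite Dimension}
\label{sec:infinite}

Without an oracle, it is not enough for suitable shifts to exist: we must be able to find them. This section gives three situations in which we can.

For a computable group $G$ of finite rank, we say that $G$ has \emph{computable basic $p$-heights} if the $p$-heights on some base are computable. They are then computable on every base. It suffices to check this for $S+\la x\ra$ with $px\in S$, since extensions of index prime to $p$ are harmless. The set of $k$ with $x\in S+p^kG$ is an initial segment of $\omega$, hence computable. For such $k$, we can find $s\in S$ congruent to $x$ modulo $p^kG$ and substitute it for $x$. For other $k$, no element of $S+\la x\ra$ outside $S$ lies in $p^kG$. Notice also that for fixed $p$ the nonincreasing function $k\mapsto|p^kG[p]|$ is eventually constant, hence computable.

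\begin{thm}
\label{thm:infinite}
Let $G$ be a computable abelian group of finite rank, and $p$ a prime. Each of the following implies that $G$ has computable dimension $\omega$.
\begin{enumerate}
\item $\nu_p$ is infinite.
\item $\kappa_p$ is infinite, and $G$ has computable basic $p$-heights.
\item $\kappa_p$ is infinite, and $p^\omega G[p]$ is finite.
\end{enumerate}
\end{thm}
\begin{pf}
Fix a computable copy $A$, and a tuple $\vec a$ generating a base $F$.

For (1), let $\Phi(\vec c,b)$ say that $b$ has order $p^{k+1}$ for some $k$ such that $p^{k+1}A[p]$ is infinite, and that $p^kb\notin\la\vec c\,\ra+p^{k+1}A$. Orders of elements are computable, and the relevant $k$ form an initial segment of $\omega$, so $\Phi$ is $\Pi^0_1$. Since $\nu_p(\la\vec c\,\ra+F)$ is infinite, every $\vec c$ has such a $b$.

Now suppose we are given $\vec c$, $b$ and $D$. If the order of $b$ is not of the specified form, use the identity as the shift. Otherwise add $\la b\ra$ to $D$, and search for a shift $\theta$ over $\vec c$ with $p^k\theta b\in\la\vec c\,\ra+p^{k+1}A$. Either the identity is such a shift or Lemma \ref{lemma:raise} supplies one. So Lemma \ref{lemma:branch} applies.

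For (2), we may assume by (1) that $\nu_p$ is finite, so that it vanishes on some base. By Lemma \ref{lemma:heights}, the $p$-height relation of $A$ is computable. When $R=\la\vec c\,\ra$ is a base, let $\Phi(\vec c,x)$ say that $x\in\cl_p(R)\setminus R$. When $R$ is not a base, which is decidable, let $\Phi(\vec c,x)$ hold for every $x$. This relation is $\Pi^0_1$, and every $\vec c$ has a witness because $\kappa_p$ is infinite. For $\vec c$ extending $\vec a$, search for a shift together with a refutation of $\Phi(\vec c,\theta x)$. Since $p$ is unbounded, Lemma \ref{lemma:lower} shows that the search succeeds. Again Lemma \ref{lemma:branch} applies.

For (3), we may be unable to tell whether a particular translation has the effect described in Lemma \ref{lemma:lower}. Instead we build many copies at once, translating them independently, and show that at each step the translation succeeds in most of them.

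The socle of $\cl_p(F)/F$ is finite. Indeed, multiplication by $p$ maps it into the finite group $F/pF$, and the kernel is the image of $A[p]\cap\cl_p(F)$, which is finite by Lemma \ref{lemma:socle}. Let $d$ be the dimension of this socle. Then every finite subgroup of $\cl_p(F)/F$ is generated by $d$ elements. By Lemma \ref{lemma:base}, the same holds of its quotient $\cl_p(M)/M$, for every base $M\supseteq F$.

Set $N=2d+3$. We build groups $C_i$ and maps $g_i:C_i\to A$ for $i<N$, as in Section \ref{sec:known}. Step $n$ of the construction receives tuples $\vec c_{i,n}$ from the $C_i$, with $g_i(\vec c_{i,0})=\vec a$. Write $R_{i,n}=\la g_i(\vec c_{i,n})\ra$. The step has three parts.
\begin{itemize}
\item Let $W$ be the set of all values $\varphi_e(x)$ computed so far, with $e\leq n$ and $x$ in one of the tuples $\vec c_{j,n}$. Extend every $g_i$ to $W$. Let $E_i$ be the group generated by the range of $g_i$, and let $M=\sum_iE_i$.
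\item Find translations $\theta_i$ of $E_i$ over $R_{i,n}$ by groups $Z_i$ such that the sum $M+Z_0+\cdots+Z_{N-1}$ is direct. These exist, by $N$ applications of Lemma \ref{lemma:lower}(2), and the conditions are decidable. Replace $g_i$ by $\theta_i\circ g_i$, and form $\vec c_{i,n+1}$ by appending $W$ to $\vec c_{i,n}$.
\item For the single $i\equiv n\pmod N$, also append the least number missing from this tuple, and the preimage of the least element of $A$ missing from its image, extending $g_i$ as necessary.
\end{itemize}
Whenever a new computation relevant to $W$ converges, we perform step $n$ again and cancel all later steps. By induction, each step is performed only finitely often. So every $g_i$ converges to a $\Delta^0_2$ isomorphism. From now on, all notation refers to final values.

\begin{lemma}
\label{lemma:most}
For each $n$, the equation $R_{i,n+1}\cap\cl_p(R_{i,n})=R_{i,n}$ holds for all but at most $d+1$ values of $i$.
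\end{lemma}
\begin{pf}
The groups $Z_i\cap\cl_p(M)$ form a direct sum in $\cl_p(M)/M$, so at most $d$ of them are nonzero. For every other $i$, Lemma \ref{lemma:lower}(1) gives $\theta_i(E_i)\cap\cl_p(R_{i,n})=R_{i,n}$. Moreover, $R_{i,n+1}\subseteq\theta_i(E_i)$ unless $i\equiv n\pmod N$.
\end{pf}

Suppose there were computable isomorphisms $\psi_i:C_i\to A$ for all $i<N$. Set
$$S_{i,n}=\la\psi_i(\vec c_{i,n})\ra\qquad\text{and}\qquad L_{i,n}=S_{i,n}\cap\cl_p(F).$$
Take $n$ so large that every $S_{i,n}$ contains $F$, and every $\psi_i^{-1}\circ\psi_j$ has an index $\leq n$. The definition of $W$ then gives $S_{j,n}\subseteq S_{i,n+1}$ for all $i$ and $j$.

The automorphism $\psi_i\circ g_i^{-1}$ carries each $R_{i,m}$ onto $S_{i,m}$. So Lemma \ref{lemma:most} shows that $L_{i,n+1}=L_{i,n}$ for all but at most $d+1$ values of $i$. Since $N>2(d+1)$, some $i$ has $L_{i,n+2}=L_{i,n}$, and then
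$$L_{j,n+1}\subseteq L_{i,n+2}=L_{i,n}\quad\text{for every }j.$$
Thus the finitely generated groups $\sum_jL_{j,n}$ are eventually constant. Their union is $\cl_p(F)$, which is not finitely generated, since $\cl_p(F)/F$ is an infinite torsion group. This contradiction shows that some $C_i$ is not computably isomorphic to $A$, and Theorem \ref{thm:goncharov} completes the proof.
\end{pf}

When only finitely many primes are involved, and heights can be computed on a base, the classification of Theorem \ref{thm:cone} holds with no oracle.

\begin{cor}
\label{cor:finiteprimes}
Let $G$ be a computable abelian group of finite rank. Suppose that $G[p]\neq0$ for only finitely many $p$, and that $G$ has computable basic $p$-heights for each of them. Then $G$ is computably categorical if its defect is finite, and has computable dimension $\omega$ otherwise.
\end{cor}
\begin{pf}
Only the finitely many named primes contribute to the defect. If it is infinite, apply Theorem \ref{thm:infinite}. If it is finite, choose $S$ with $\delta(S)=0$. For the named primes, Lemma \ref{lemma:heights} and Proposition \ref{prop:ulm} give computable isomorphisms $A_p(S)\to B_p(S)$ between any two computable copies. For the other primes, roots are unique, and the isomorphism is computed uniformly by searching for them.
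\end{pf}

\section{Goncharov's Conjecture}
\label{sec:conjecture}

A group can behave well at each prime and still fail to be computably categorical, because the local isomorphisms cannot be found uniformly. We now show that such a failure always produces infinitely many copies. This is where the primary components receive guides. For torsion groups the conclusion is due to Melnikov and Ng \cite{MN18}, whose proof we do not use.

\begin{thm}
\label{thm:guides}
Let $G$ be a computable abelian group of finite rank, with $\kappa_p$ finite for every $p$. Then $G$ has computable dimension $1$ or $\omega$.
\end{thm}
\begin{pf}
Suppose that $B^1,\ldots,B^m$ represent the computable isomorphism classes of copies of $G$, with $1<m<\omega$. By Theorem \ref{thm:goncharov}, no two of them are $\Delta^0_2$-isomorphic. Fix a base $S$, and identify it with its images under fixed isomorphisms $G\to B^i$.

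For each single $p$, the groups $B^i_p(S)$ are pairwise $\Delta^0_2$-isomorphic over $S$. This follows from Proposition \ref{prop:ulm}, since $\emptyset'$ computes the height relations. When $p$ is unbounded, we apply the proposition to the base $\cl_p(S)$, which has the same $p$-component $G_p(S)$.

We build a computable group $C$ one component at a time. At each stage, each prime $p$ has a \emph{guide}, which is one of the $B^j$. We also have a group $C_{p,s}$ containing $S$ with finite index, initially $S$ itself, and an embedding of it into $B^j_p(S)$ over $S$.

At stage $s$ we attend to the first $s$ primes. If the guide of $p$ has changed, we search for an embedding of $C_{p,s}$ over $S$ into the component of the new guide. One exists, since all the $B^j_p(S)$ are isomorphic over $S$. Then we enlarge $C_{p,s}$, extending the embedding, until its image contains those of the first $s$ elements of the guide which lie in $B^j_p(S)$.

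Let $C_p=\bigcup_sC_{p,s}$, and let $C$ be the sum of the $C_p$ amalgamated over $S$. This is the union of an effective chain of finitely generated abelian groups, so it is a computable group; we number its elements as the construction proceeds. If each guide changes only finitely often, then each $C_p$ is mapped onto the component of its final guide, and $C\cong G$.

It remains to choose the guides. List all pairs $(e,i)$ with $e\in\omega$ and $1\leq i\leq m$. For the $t$-th pair $(e,i)$, fix $j(t)\neq i$, computably in $t$. Let $\ell_t(s)$ be the largest $\ell\leq s$ such that the computations and the part of $C$ produced before stage $s$ confirm the following about $\varphi_e:B^i\to C$:
\begin{itemize}
\item it is defined and injective on $\{0,\ldots,\ell-1\}$;
\item $\varphi_e(x+y)=\varphi_e(x)+\varphi_e(y)$ for all $x,y<\ell$; and
\item its range includes $\{0,\ldots,\ell-1\}$.
\end{itemize}
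Then $\ell_t$ is nondecreasing, and it is unbounded if and only if $\varphi_e$ is an isomorphism from $B^i$ onto $C$.

At stage $s$, divide the primes into consecutive blocks, the $t$-th block having length $\ell_t(s)+1$. The primes in the $t$-th block are guided by $B^{j(t)}$. Since the lengths never decrease, a given prime can only move into an earlier block. So its guide changes finitely often, and $C\cong G$.

Now $C$ is computably isomorphic to some $B^i$, so some $\ell_t$ is unbounded. Take the least such $t$, and let $(e,i)$ be the $t$-th pair. After some stage $s_0$, the earlier blocks never change, and they contain finitely many primes. Every other prime $p$ eventually enters the $t$-th block, and if it is there at a stage after $s_0$, it stays forever. By waiting for that stage, we compute isomorphisms $C_p\to B^{j(t)}_p(S)$ over $S$, uniformly in these $p$.

For each of the finitely many remaining primes, $C_p$ is computably isomorphic over $S$ to the component of its final guide, hence $\Delta^0_2$-isomorphic over $S$ to $B^{j(t)}_p(S)$. Combining the components, we see that $C$ is $\Delta^0_2$-isomorphic to $B^{j(t)}$. But $\varphi_e$ maps $B^i$ isomorphically onto $C$, and $i\neq j(t)$. This is a contradiction.
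\end{pf}

\begin{thm}
\label{thm:main}
Suppose that a computable abelian group $G$ has finite computable dimension greater than $1$. Then $G$ has finite rank, and some prime $p$ satisfies all of the following.
\begin{enumerate}
\item $p$ is unbounded for $G$.
\item $p^\omega G[p]$ is infinite.
\item For each base $S$, $u_{p,k}(S)=0$ for all but finitely many $k$.
\item $G$ does not have computable basic $p$-heights.
\end{enumerate}
\end{thm}
\begin{pf}
The rank is finite by the remark after Lemma \ref{lemma:branch}. By Theorem \ref{thm:guides}, some $\kappa_p$ is infinite, and this $p$ is unbounded by definition. In particular every $p^{k+1}G[p]$ is infinite, so $\nu_p(S)=\sum_ku_{p,k}(S)$. The three parts of Theorem \ref{thm:infinite} now yield (3), (4) and (2), respectively.
\end{pf}

\begin{cor}
\label{cor:conjecture}
A computable abelian group $G$ has computable dimension $1$ or $\omega$ in each of the following cases:
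\begin{itemize}
\item the torsion subgroup of $G$ is a direct summand;
\item $G$ is residually finite, or more generally each $p^\omega G[p]$ is finite;
\item $G$ has finite rank and has computable basic $p$-heights for each $p$, not necessarily uniformly.
\end{itemize}
\end{cor}
\begin{pf}
We may assume the rank is finite. If $G=T\oplus H$ with $T$ the torsion subgroup, choose a base $S\subseteq H$. Then $u_{p,k}(S)=\dim p^kG[p]/p^{k+1}G[p]$, so conditions (1) and (3) of Theorem \ref{thm:main} are incompatible. An element of $p^\omega G[p]$ is divisible by every positive integer, so this group is trivial when $G$ is residually finite. The second and third cases thus contradict conditions (2) and (4).
\end{pf}

\section{Further Results and Questions}
\label{sec:questions}

Theorem \ref{thm:main} also restricts the torsion subgroup of a counterexample on its own. If $G$ has rank $r$ and $S$ is a free base, then the Ulm invariant $\dim p^kG[p]/p^{k+1}G[p]$ exceeds $u_{p,k}(S)$ by at most $r$. So at the exceptional prime, these Ulm invariants must be nonzero infinitely often, yet at most $r$ for almost all $k$.

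We do not know whether a group satisfying the four conditions can have finite dimension greater than $1$. The obstacle is the lack of an effective supply of torsion elements whose heights are large but finite. In Theorem \ref{thm:infinite}(2) we could recognize such elements, and in Theorem \ref{thm:infinite}(3) we could bound the number of bad choices. Under the conditions of Theorem \ref{thm:main}, neither argument is available. A natural test case is $G_h\oplus\Z(p^\infty)^{(\omega)}$, where $G_h$ is defined like the group in Corollary \ref{cor:example} but with relations $p^{h(n)}b_n=p^na$, and $h(n+1)\geq h(n)+2$ for all $n$. If $h$ is noncomputable and this group has a computable copy, must its dimension be $1$ or $\omega$?

It is also natural to ask whether the hypothesis on heights can be removed from Corollary \ref{cor:finiteprimes}. In particular, is there a computably categorical group of infinite defect whose torsion subgroup is a $p$-group? By Theorem \ref{thm:infinite}, such a group would satisfy the same four conditions. Finally, we do not know whether the $\Pi^0_4$ bound of \cite{MN18} extends from torsion groups to the index set of all computably categorical abelian groups.

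\end{document}
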